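\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sM}{\mathsf M}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Circular Jacobi $\beta$-ensemble]{Asymptotic correlations to all orders for the circular Jacobi $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling the circular Jacobi $\beta$-ensemble by $N+p$ about its spectrum singularity is known to remove the $1/N$ correction to the correlations for $\beta=1,2,4$, and to the density for even $\beta$. We prove that for every $\beta>0$ and all admissible parameters, every $k$-point correlation function has a complete asymptotic expansion in even powers of $1/(N+p)$. Each term is a differential operator, of the same form for all $k$, applied to the limit. The same holds for the gap probability generating function. We compute the first correction in general, and the second for the circular $\beta$-ensemble. The proof combines the Virasoro algebra with a contracting diffusion of Stieltjes transforms.
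\end{abstract}
\maketitle

\section{Introduction}

Corrections to the limit laws of random matrix theory are often derivatives of the limit laws themselves. This was observed at the hard edge by Edelman, Guionnet and P\'ech\'e \cite{EGP}, and has since been developed at the hard edge \cite{FT,FRS} and the soft edge \cite{Bo}. The proofs mostly rely on a determinantal or Pfaffian structure, or on $\beta$ being even.

Our subject is the circular Jacobi $\beta$-ensemble, whose probability density function (PDF) is proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N e^{-q(\theta_l-\pi)}|1-e^{i\theta_l}|^{\beta p}\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta,\qquad \theta_l\in[0,2\pi).
\end{equation}
Here $\beta>0$, $p>-1/\beta$ and $q\in\mathbb R$. The case $p=q=0$ is the circular $\beta$-ensemble. Forrester, Li and Trinh \cite{FLT} computed the $1/N$ correction near the spectrum singularity $\theta=0$, for the correlation kernels when $\beta=1,2,4$ and for the density when $\beta$ is even. They found that it disappears if the angles are scaled by
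\[
M=N+p .
\]
For $p=q=0$, Forrester and Shen \cite{FS} obtained expansions in $1/N^2$ for $\beta=1,2,4$, and for the two-point function with $\beta$ even. They related the $N^{-2}$ terms of the spacing distribution ($\beta=1,2,4$) and of the two-point function to a second derivative of the limit, and gave evidence for such relations at general $\beta$. They report finding no such relation for the $N^{-4}$ term of the spacing distribution, even at $\beta=2$.

For general $\beta$ the limiting point processes were constructed in \cite{KS,VV09,LV}, and a coupling with a rate of convergence was given for $p=q=0$ in \cite{VV20}. Formulas for the limiting correlations in that case are in \cite{QV,AN}. As far as we know, even the order of the first correction has been open for general $\beta$.

Take the angles in $(-\pi,\pi]$, and let $\rho_{(k),N}$ be the $k$-point correlation function of the points $M\theta_l$. Put $d=\beta p(p-1)/2+p$ and
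\[
\sigma(x)=\prod_{j=1}^k|x_j|^{\beta p}e^{\pi q\operatorname{sgn}x_j}\prod_{i<j}|x_i-x_j|^\beta,\qquad
\D_n\rho=\sum_{j=1}^k\frac{\partial}{\partial x_j}\big(x_j^{n+1}\rho\big).
\]
Derivatives of limiting quantities are understood as distributions.

\begin{proposition}\label{main1}
Let $\beta>0$, $p>-1/\beta$ and $q\in\mathbb R$. There are operators $\U_0=1,\U_1,\U_2,\dots$ such that for all $k,K\ge1$,
\begin{equation}\label{exp}
\rho_{(k),N}(x)=\sum_{j=0}^{K-1}\frac1{M^{2j}}\,\U_j\rho_{(k),\infty}(x)+O\Big(\frac{\sigma(x)}{M^{2K}}\Big)
\end{equation}
uniformly on bounded subsets of $\mathbb R^k$. Each $\U_j\rho_{(k),\infty}$ is $\sigma$ times a continuous function. Each $\U_j$ is a noncommutative polynomial in $\D_0,\D_1,\dots$, whose coefficients are polynomials in $p,q,\beta^{\pm1}$ not depending on $k$. The first correction is
\begin{equation}\label{U1}
\U_1=-\frac1{6\beta}\Big(\D_0^2+(2d-1)\D_0+q\D_1\Big).
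\end{equation}
\end{proposition}

The rate $M^{-2}$ is optimal. The relative correction to $\rho_{(1),N}/\sigma$ at the origin is $-p(\beta p+1)(\beta p+2)/(6\beta M^2)$, which is nonzero for $p\neq0$. For $p=0$, the relative correction to $\rho_{(2),N}/\sigma$ there is $-(\beta+1)(\beta+2)/(6\beta M^2)$. Both values can be checked against the Morris integral.

Next, let $\cE_N(s;\xi)$ be the mean of $(1-\xi)^{\#}$, where $\#$ counts the points $M\theta_l$ in $(0,s)$.

\begin{proposition}\label{main2}
For the same parameters, $\cE_N\sim\sum_{j\ge0}M^{-2j}\cE^{(j)}$, uniformly for bounded $s\ge0$ and bounded $\xi\in\mathbb C$. Here $\cE^{(j)}=\U_j\cE$ with $\cE=\cE^{(0)}$, and $\D_n$ acts as $s^{n+1}\,d/ds$. For $p=q=0$,
\begin{gather*}
\cE^{(1)}=-\frac{s^2}{6\beta}\cE'',\\
\cE^{(2)}=\frac{s^4}{72\beta^2}\cE''''-\frac{s^3}{90\beta^2}\cE'''-\Big(\frac{13-3\beta-12/\beta}{180\beta^2}s^2+\frac{s^4}{720\beta}\Big)\cE''.
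\end{gather*}
In this case the spacing generating function $\mathcal P_N=\xi^{-2}\cE_N''$ has the termwise differentiated expansion, with the same uniformity. In particular $\mathcal P^{(1)}=-(s^2\mathcal P^{(0)})''/(6\beta)$.
\end{proposition}

The proof starts from the second order equations of \cite{BPZ,DF}. Bourgade and Huang \cite{BH} have used equations of this type to characterise the bulk limit for rational $\beta$. We construct an operator that turns the finite $N$ equations into the limiting ones, in the spirit of the collision limits of \cite{GT}. Sklyanin's change of variables \cite{Sk,RT} then converts the limiting equations into stationarity for a diffusion. This diffusion is a Riccati form of the flows in \cite{VV09,LV}, and the gamma weights it uses appear in \cite{VV23}. We exploit approximate stationarity as in Barbour's version of Stein's method \cite{Ba}.

Section \ref{S2} contains the finite $N$ formulas and Section \ref{S3} the asymptotics. Some computations are collected in Appendix A.

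\section{Preliminaries}\label{S2}
Throughout, $\lambda=\beta/2$, $h=1/M$, $\eta=h^2/4$, and $\HH$ is the upper half plane.

\subsection{Estimates from the Morris integral}
Write $\langle\cdot\rangle$ for the average over \eqref{pdf}, and $\langle\cdot\rangle^{\rm C}$ for its case $p=q=0$. The Morris integral \cite[Ch.~4]{Fo} states that for $\Re a>-1$ and $b$ real,
\begin{equation}\label{morris}
\Big\langle\prod_l e^{-b(\theta_l-\pi)}|1-e^{i\theta_l}|^a\Big\rangle^{\rm C}=\prod_{j=0}^{N-1}\frac{\Gamma(\lambda j+1)\Gamma(\lambda j+a+1)}{\prod_\pm\Gamma(\lambda j+a/2\pm ib+1)} .
\end{equation}
By Stirling's formula, this product and its reciprocal are at most $N^C$ in modulus, locally uniformly in $a,b$.

\begin{lemma}\label{apriori}
The following hold in the circular $\beta$-ensemble.

(a) The number of points in an arc of length $2\pi t/N$ differs from $t$ by more than $s$ with probability at most $N^Ce^{-s}$.

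(b) If $t\le1$, this arc contains at least $r$ points with probability at most $C_rt^r$.

(c) Let $Y$ be the product of the one-body factors in \eqref{pdf}, a fixed number of factors $\prod_l|2\sin\frac12(\theta-\theta_l)|^\beta$ with $\theta\in\mathbb C$, $|\theta|\le L/N$, and a fixed constant raised to the number of points within $L/N$ of the origin. There are $\alpha,C>0$ such that $\langle Y1_{\mathcal X}\rangle^{\rm C}\le N^C\Pr(\mathcal X)^\alpha$ for all events $\mathcal X$.
\end{lemma}
\begin{proof}
The deviation in (a) is a difference of two rotated copies of $\sum_l(\theta_l-\pi)/2\pi$. By \eqref{morris} and the Cauchy--Schwarz inequality, each of its exponential moments is $N^{O(1)}$.

For (b), write the $r$-point correlation as an average of $r$ factors $\prod_l|e^{i\theta}-e^{i\theta_l}|^\beta$ over $N-r$ points. H\"older's inequality, rotation invariance and \eqref{morris} bound it by $C_rN^r\prod_{i<j}|N(\theta_i-\theta_j)|^\beta$.

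Part (c) is H\"older's inequality, with an exponent $r>1$ satisfying $r\beta p>-1$ for the one-body factors. Complex $\theta$ reduces to real $\theta$ by subharmonicity.
\end{proof}

Until Section \ref{Scont} we assume $p\in I_0=[1+1/\lambda,\,2+1/\lambda]$. Then
\[
\nu:=\beta p+1-\lambda>2 .
\]

\subsection{Second order equations}
In the variables $y_l=2M\tan(\theta_l/2)$, the PDF is proportional to
\[
\prod_l|y_l|^{\beta p}e^{\pi q\operatorname{sgn}y_l}W(y_l)\prod_{j<l}|y_j-y_l|^\beta,\qquad W(y)=\prod_\pm(1-y/z_\pm)^{a_\pm},
\]
where $z_\pm=\pm2iM$ and $a_\pm=\lambda-1-\lambda M\pm iq$. Put $D(y)=1+\eta y^2$.

Consider $\phi(y)=\prod_{j=1}^k(y-u_j)/(y-z_j)$ with distinct non-real $z_j,u_j$, and with $\Re\phi>0$ on $\mathbb R$. Give each $z_j$ the charge $\lambda$ and each $u_j$ the charge $-\lambda$. List these $2k$ points as $\zeta_j$, with charges $a_j$. Define
\begin{gather*}
\Pi=\phi(0)^{\nu-\lambda p}\prod_{i<j}(\zeta_i-\zeta_j)^{a_ia_j/\beta},\qquad \W=\prod_jW(\zeta_j)^{a_j/\beta},\\
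Z=\Pi\,\W\,\phi(0)^{-\nu}\Big\langle\prod_l\phi(y_l)^{-\lambda}\Big\rangle .
\end{gather*}
Let $\Delta(a)=a(a+2-\beta)/(2\beta)$, so that $\Delta(\beta p)=d$, and let $\ell_j(v)=v(\zeta_j)\partial_{\zeta_j}+\Delta(a_j)v'(\zeta_j)$. For $n\ge0$ and $u\in\{u_1,\dots,u_k\}$, set
\begin{gather*}
L_n=d\,\delta_{n,0}+\sum_j\ell_j(\zeta^{n+1}),\\
B_u=\frac1\lambda\partial_u^2+\frac1u\partial_u-\frac d{u^2}-\sum_{\zeta_j\ne u}\ell_j\Big(\frac1{u-\zeta}-\frac1u\Big),\\
B_u^h=B_u+\frac{\eta}{D(u)}\Big(L_0+\frac{L_1}u\Big)+\frac{\lambda/4+q/u-\eta c_*}{D(u)^2},\qquad c_*=\frac{q^2+(1-\lambda)^2}\lambda .
\end{gather*}

\begin{lemma}\label{bpz}
We have $B_u^hZ=0$.
\end{lemma}
\begin{proof}
Add the charges $\beta p$ at $0$, $a_\pm$ at $z_\pm$, and $\beta$ at each $y_l$. Let $\mathcal C=\prod_{i<j}(\zeta_i-\zeta_j)^{a_ia_j/\beta}$, taken over all charges. Then $Z$ is the integral over the $y_l$ of $\mathcal C$ times a locally constant function. Differentiation gives
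\begin{equation}\label{coul}
\frac1\lambda\partial_u^2\mathcal C=\sum_{\zeta_j\neq u}\ell_j\Big(\frac1{u-\zeta}\Big)\mathcal C,\qquad \sum_j\ell_j(v)\,\mathcal C=0\quad(\deg v\le2).
\end{equation}
The first identity holds for any charges. The second holds because the total charge is $\beta-2$. Add them, with $v=-1/u-\eta\zeta(u+\zeta)/(uD(u))$. The field acting on the points other than $u$ is then
\[
V(\zeta)=\frac{\zeta D(\zeta)}{uD(u)(u-\zeta)} .
\]
As $\Delta(\beta)=1$, the $y_l$ contribute total derivatives. These integrate to zero, since $V(0)=0$ and the boundary values at $\pm\infty$ agree. The points $z_\pm$ contribute
\[
\sum_\pm\Delta(a_\pm)V'(z_\pm)=-D(u)^{-2}(\lambda/4+q/u-\eta c_*).
\]
The remaining terms are those of $B_u$, $L_0$ and $L_1$.
\end{proof}

\subsection{An intertwining operator}
We have $[L_r,L_n]=(n-r)L_{r+n}$. With $\gamma=(13-6\lambda-6/\lambda)/12$, Appendix A.1 shows
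\begin{equation}\label{comm}
B_uL_n=\big(L_n+2(n+1)u^n\big)B_u+\sum_{r=0}^{n-1}(2n-r)u^{n-2-r}L_r+\gamma(n^3-n)u^{n-2}.
\end{equation}
Let $\mathfrak U$ be the enveloping algebra of the $L_n$, $n\geq0$, filtered by giving $L_n$ weight $n+1$. For $X\in\mathfrak U$, let $X'(u)$ be the result of replacing each $L_n$ by $L_n+2(n+1)u^n$.

\begin{lemma}\label{inter}
There is a formal series $\V=1+\sum_{j\ge1}\eta^j\V_j$, with $\V_j\in\mathfrak U$ of weight at most $3j$ and coefficients polynomial in $d,q,\lambda^{\pm1}$, such that
\begin{equation}\label{VV}
(B_u+\lambda/4+q/u)\,\V=\V'(u)B_u^h .
\end{equation}
It can be normalised to equal $1$ under the substitution $L_n\mapsto d\,\delta_{n,0}$.
\end{lemma}
\begin{proof}
Extend the $L_n$ to the Virasoro algebra, with
\[
[L_{-r},L_n]=(n+r)L_{n-r}+\gamma(n^3-n)\delta_{r,n}.
\]
For $r\ge1$ put $K_r=L_{-r}+\eta L_{2-r}$. Define scalars $\chi_r$ by
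\[
\sum_{r\ge1}\chi_ru^{r-2}=-(\lambda/4+q/u-\eta c_*)/D(u).
\]
We have $[K_r,K_n]=(r-n)(K_{r+n}+\eta K_{r+n-2})$, and $\chi_r+\eta\chi_{r-2}=0$ for $r\ge3$. So $K_r\mapsto\chi_r$ is a character of a subalgebra. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the induced module is $\mathfrak U[\eta]$. We denote the action on it by a dot. Then
\begin{equation}\label{real}
B_uX=X'(u)B_u^h+\sum_{r\ge1}u^{r-2}\,(L_{-r}\cdot X),\qquad X\in\mathfrak U .
\end{equation}
For $X=1$ this is the definition of $\chi_r$. It passes from $X$ to $L_nX$ by \eqref{comm}. It therefore suffices to solve $\tilde L_r\cdot\V=0$ for all $r\ge1$, where $\tilde L_r=L_{-r}+q\delta_{r,1}+\frac\lambda4\delta_{r,2}$.

Give $\eta$ weight $-3$. Induction on the number of letters in $X$ shows that $\tilde L_r$ lowers the weight by at least $r-1$. It also shows that at $\eta=0$, for $r\ge2$, it acts on the top weight part (a commutative polynomial) as
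\begin{equation}\label{symb}
-\frac\lambda2(r-1)\frac{\partial}{\partial L_{r-2}} .
\end{equation}
Suppose $\tilde L_r\cdot\sum_{i<j}\eta^i\V_i=\eta^jX_r+O(\eta^{j+1})$ for all $r$. Then $X_r$ has weight at most $3j-r+1$, and at $\eta=0$,
\begin{equation}\label{cocycle}
\tilde L_r\cdot X_n-\tilde L_n\cdot X_r=(r-n)X_{r+n}.
\end{equation}
Let $e=\max_{r\ge2}(\operatorname{weight}X_r+r-1)\le 3j$. By \eqref{symb} and \eqref{cocycle}, the parts of weight $e-r+1$ of the $X_r/(r-1)$, $r\geq2$, are the components of a closed polynomial one-form. Adding $\eta^j$ times a suitable multiple of its primitive, which has weight $e$, lowers $e$. After finitely many steps we obtain a $\V_j$ for which $X_r=0$ for all $r\ge2$. Then \eqref{cocycle} gives $\tilde L_r\cdot X_1=0$ for $r\ge2$, so $X_1$ is a scalar by \eqref{symb}.

It remains to show that $X_1=0$. The module does not involve $d$, and \eqref{real} also holds when $u$ is the only variable. In that setting take $d=\Delta(\lambda+2iq)$ and
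\[
Z_0=u^{-\lambda/2-iq}D(u)^{(1-\lambda+iq)/2}e^{-i\lambda M\arctan(u/2M)} .
\]
This is the function $\mathcal C$ for the charges $\lambda+2iq$, $\beta-2-a_+$, $a_-$ at $0$, $z_+$, $z_-$ and $-\lambda$ at $u$. The total charge is $\beta-2$, and $\Delta(\beta-2-a_+)=\Delta(a_+)$. So the proof of Lemma \ref{bpz} gives $B_u^hZ_0=0$. Now
\[
\sum_{i\le j}\eta^i\V_iZ_0=u^{-\lambda/2-iq}e^{-i\lambda u/2}\sum_i\eta^iP_i(u)
\]
with polynomials $P_i$. The coefficient of $\eta^j$ in \eqref{real} gives
\[
\lambda^{-1}P_j''+(-i+{\rm const}/u)P_j'=X_1/u.
\]
Letting $u\to\infty$ shows that $P_j$ is constant, and hence $X_1=0$.

The normalisation is obtained by multiplying $\V$ by a scalar series.
\end{proof}

\subsection{A diffusion of Stieltjes transforms}
Put $y_0=0$. Let $w_0,\dots,w_N$ be gamma variables of unit scale, independent of each other and of the $y_l$. The shape is $\nu$ for $w_0$ and $\lambda$ for the others. Write $\E_N$ for the joint expectation, and set
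\[
\mu=\sum_{l=0}^Nw_l\delta_{y_l},\qquad m(z)=\int\frac{d\mu(y)}{y-z}.
\]
Change variables from the $u_j$ to the $c_j$ by writing $\phi(y)=1+\sum_jc_j/(y-z_j)$. Then
\[
Z=\Pi\,\W\,\E_N\Phi,\qquad \Phi=e^{-\mu(\phi-1)}=e^{-\sum_jc_jm(z_j)} .
\]
From now on $L_n$, $B_u$ and $B_u^h$ denote their conjugates $\Pi^{-1}(\cdot)\Pi$.

Let $\A$ be the algebra generated by the operators
\[
\sum_jz_j^rc_j,\quad\sum_jz_j^rc_j\partial_{c_j},\quad\sum_jz_j^{r+1}c_j\partial_{c_j}^2,\quad\sum_jz_j^{r+1}\partial_{z_j}\qquad(r\ge0).
\]
These span a Lie algebra. Up to sign, they act on $\Phi$ as the derivatives along the variations
\begin{equation}\label{var}
\delta m=z^r,\quad z^rm,\quad z^{r+1}m^2,\quad z^{r+1}m' .
\end{equation}
Thus each $X\in\A$ has a counterpart $X^*$ acting on functionals of $m$, with $X\Phi=X^*\Phi$ and $(XY)^*=Y^*X^*$. The \emph{length} of $X$ is its degree in the generators.

Put $t_r=\sum_ja_j\zeta_j^r$ and $\kappa_i=u_i/\phi'(u_i)$. The following facts are verified in Appendix A.2.
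\begin{enumerate}
\item[(i)] For $r\ge1$, $t_r$ is a polynomial of degree at most $r$, with no constant term, in the generators of the first kind.
\item[(ii)] $L_n\in\A$ has length at most $n+1$. Up to terms containing a factor $t_r^*$, the operator $L_n^*-d\,\delta_{n,0}$ is the derivative along $\delta m=(z^{n+1}m)'$.
\item[(iii)] If $Y_u$ is $u^{-1}$, $\partial_u$ or $B_u$, and $r\ge0$, then $\sum_i\kappa_iu_i^rY_{u_i}\in\A$, with length $r+O(1)$.
\item[(iv)] Let $\G=\sum_i\kappa_i(B_{u_i}+\lambda/4+q/u_i)$. Then $\G^*$ is the generator of
\end{enumerate}
\begin{equation}\label{sde}
\begin{split}
dm={}&\Big[z\Big(\frac{m^2}\lambda+\frac\lambda4\Big)-zm'+\frac{\nu+1-\lambda}\lambda\,m+q\Big]d\tau\\
&+\sqrt{2/\lambda}\,m\,db_1+\sqrt{\lambda/2}\,db_2 ,
\end{split}
\end{equation}
where $b_1,b_2$ are independent real Brownian motions that do not depend on $z$.

Along the characteristics $t\mapsto e^{t-\tau}z$, \eqref{sde} is a Riccati equation. Its noise acts by real affine maps, and for $z\in\HH$ its drift points into $\HH$ on the real axis. Hence the solution is
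\[
m_\tau(z)=\sM_{\tau,z}\big(m(e^{-\tau}z)\big),
\]
where $\sM_{\tau,z}$ is a random M\"obius map of $\HH$ into $\HH$, holomorphic in $z$. Let $P_\tau F(m)$ be the mean of $F(m_\tau)$.

The factor $\W$ is the exponential of a series in $h$ that is linear in the $t_r$. Let $\Q\in\A[h]$ be the series $\V\W$ with the terms of order $h^K$ and higher removed. Note that $\Q^*1=1$.

\begin{lemma}\label{stein}
For large $K$ there is $\mathcal R\in\A[h]$ such that $\Q$ and $\mathcal R$ have length at most $3K$, and
\begin{equation}\label{st}
\E_N\Q^*\G^*F=h^K\,\E_N\mathcal R^*F
\end{equation}
for all $F=f(m(z_1),\dots,m(z_k))$ with $z_j\in\HH$ and $f\in C_c^\infty(\HH^k)$.
\end{lemma}
\begin{proof}
By Lemma \ref{bpz}, the operator $E_u=D(u)^2\W^{-1}B_u^h\W$ annihilates $\E_N\Phi$. The terms produced by the conjugation that could be singular at $u=\zeta_j$ combine into divided differences of $\zeta D(\zeta)W'(\zeta)/W(\zeta)$. This is a quadratic in $\zeta$, with coefficients polynomial in $h$. So $E_u$ is a combination of
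\[
B_u,\quad\partial_u,\quad u^{-1},\quad u^{-1}t_1,\quad u^{-1}L_0,\quad u^{-1}L_1,
\]
with coefficients polynomial in $u$ and $h$. By \eqref{VV}, as formal series in $h$,
\[
\G\V\W=\sum_i\kappa_i\big[\V'(u_i)\W D(u_i)^{-2}\big]E_{u_i}.
\]
Truncate $\V\W$ and the square bracket as in the definition of $\Q$. The two sides now differ by a polynomial $h^K\mathcal R$, and the right side still annihilates $\E_N\Phi$.

Give $u$ weight $1$ and $t_r$ weight $r$. The coefficient of $h^j$ in the bracket has weight at most $2j$. The commutator $[L_n,\kappa_iu_i^r]$ is $\kappa_iu_i^r$ times a polynomial of weight at most $n$ in $u_i$ and the $t$'s. We can therefore move $\kappa_iu_i^r$ next to $E_{u_i}$ and apply (i)--(iii). This shows that $\mathcal R\in\A[h]$, with length $2K+O(1)$.

This proves \eqref{st} for $F=\Phi$, and by continuity the $u_j$ need not be distinct. Take the points $z_j,\bar z_j$ with coefficients $c_j,-\bar c_j$. Then $\Re\phi=1$ on $\mathbb R$, and $\Phi$ is an arbitrary Fourier mode in the real and imaginary parts of the $m(z_j)$. Fourier inversion completes the proof.
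\end{proof}

\section{The asymptotic expansions}\label{S3}

\subsection{Smooth statistics}
Order the $y_l$, $l\ge1$, by modulus, and fix a large integer $r_0$. Let $I_1=\{0,\dots,r_0\}$. Let $I_2$ consist of $r_0$ of the next $2r_0$ indices, chosen so that their $y_l$ have the same sign. Put $\Gamma_i=\sum_{l\in I_i}w_l$ and
\[
\Theta=1+|y_{3r_0}|+|y_{r_0+1}|^{-1}+\Gamma_1^{-1}+\Gamma_2^{-1}+\sum_{l\geq0}\frac{w_l}{1+|y_l|}.
\]
For any $a,\delta>0$, if $r_0$ and then $N$ are large enough,
\begin{equation}\label{theta}
\E_N\Theta^a\le CN^\delta .
\end{equation}
To see this, use Lemma \ref{apriori}(c) to pass to the circular ensemble. Part (a), applied to dyadic arcs, controls the last sum. It also gives $\Pr(|y_{3r_0}|>t)\le N^Ce^{-c\min(t,N)}$. Part (b), applied near $\theta=\pi$, controls this tail for $t\ge N^3$. Part (b), applied near $\theta=0$, controls $|y_{r_0+1}|^{-1}$.

Since $\Im m(i)\ge\Gamma_2/(1+y_{3r_0}^2)$, the Schwarz--Pick lemma gives
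\begin{equation}\label{pick}
\frac{1+|m(z)|^2}{\Im m(z)}\le\frac{C\Theta^C}{\Im z}\qquad\text{for bounded }z\in\HH .
\end{equation}

The next lemma is the main estimate. The derivatives in it cost nothing in $\tau$, however many there are. Let $m^\circ(z)=-1/z$.

\begin{lemma}\label{key}
Fix $J$, and let $1\le\Lambda\le N^{1/(J+1)}$ and $0<\epsilon\le1$. Let $F=f(T_0,\dots,T_r)$, where
\[
T_0=\Im m(i),\qquad T_i=\Re\sum_jc_{ij}m(z_j)\quad(i\ge1),
\]
with finitely many $z_j$ in a fixed bounded subset of $\HH$. Suppose that $f$ vanishes for $T_0>\Lambda$, that $f$ and each of its derivatives is $O(N)$, and that $\sum_j|c_{ij}|(\Im z_j)^{-a}\le C\epsilon^{-a}$ for $0\le a\le2J+9$. Then for $X\in\A$ of length at most $J$,
\[
\big|\E_NX^*\big(P_\tau F-P_\tau F(m^\circ)\big)\big|\le CN^5\epsilon^{-3J-9}(1+\tau)^{-2},
\]
with $C$ independent of the number of points $z_j$.
\end{lemma}
\begin{proof}
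Treat $T_0$ as one of the $T_i$, with $i$ among the $z_j$.

\emph{Step 1: removing the variations $\delta m=1$ and $\delta m=m$.} By the PBW theorem we may assume that these two derivatives are applied last. They are then multilinear derivatives in the directions $1$ and $m$.

Condition on the $y_l$, on the ratios $w_l/\Gamma_i$ within $I_1$ and $I_2$, and on the other weights. Then $m=\Gamma_1n_1+\Gamma_2n_2+n_3$ with fixed functions $n_i$, and $\Gamma_1,\Gamma_2$ are independent gamma variables of large shape. Put $R_2=n_2/n_2(0)-1$ and $R_3=n_3-n_3(0)$, so that
\[
1=n_2/n_2(0)-R_2,\qquad m=\Gamma_1n_1+\Gamma_2n_2+n_3(0)\cdot1+R_3 .
\]
Derivatives in the directions $n_1,n_2$ are derivatives in $\Gamma_1,\Gamma_2$. We remove them by integration by parts, at the cost of a factor $C\Theta^C$. Here we use $|n_2(0)|\ge1/|y_{3r_0}|$. Since $|y-z|\ge|y|\Im z/|z|$ for real $y$,
\begin{equation}\label{Ri}
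|R_2(z)|+|R_3(z)|\le C\Theta^C|z|^2/\Im z .
\end{equation}
We are left with at most $J$ derivatives, along $R_2$, $R_3$ and the variations \eqref{var} other than $1$ and $m$.

\emph{Step 2: contraction.} Let $\mathsf d(v,v')=|v-v'|^2/(\Im v\Im v')$, which is $4\sinh^2$ of half the hyperbolic distance. Write $\sM=\sM_{\tau,z}$ and $v^\circ=m^\circ(e^{-\tau}z)$. As $\sM$ is a M\"obius map of $\HH$ into $\HH$,
\[
\mathsf d(\sM v,\sM v^\circ)\le\varrho\,\mathsf d(v,v^\circ),\qquad\varrho=\frac{|\sM'(v^\circ)|\Im v^\circ}{\Im\sM v^\circ}\le1 .
\]
Real affine maps do not change $\varrho$. With $z_t=e^{t-\tau}z$ and $v_t=m^\circ_t(z_t)$, equation \eqref{sde} therefore gives
\[
\log\varrho=-\int_0^\tau\Im z_t\,\frac{|v_t|^2/\lambda+\lambda/4}{\Im v_t}\,dt\le-\frac{(\Im z)^2}{\lambda|z|^2}\int_0^\tau\omega_t\,dt .
\]
Here $-\omega_t$ is the residue of $m^\circ_t$ at $0$, and we used $\Im v_t\ge\omega_t\Im z_t/|z_t|^2$. By \eqref{sde},
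\[
d\omega=\lambda^{-1}\omega(\nu+1-\omega)\,dt+\sqrt{2/\lambda}\,\omega\,db_1,\qquad\omega_0=1.
\]
It follows that
\[
\exp\Big(\frac1\lambda\int_0^\tau\omega_t\,dt\Big)=1+\frac1\lambda\int_0^\tau e^{\nu t/\lambda+\sqrt{2/\lambda}\,b_1(t)}\,dt .
\]
As $\nu>0$, the mean of $\varrho$ is at most $Ce^{-c(\Im z)^2\tau}$. Also
\[
\mathsf d\big(m(e^{-\tau}z),v^\circ\big)\le\Big(1+\sum_lw_l\Big)^2w_0^{-1}\Big(\frac{|z|}{\Im z}\Big)^4 .
\]
Put $\vartheta(z)=\varrho\,\big(1+\mathsf d(m(e^{-\tau}z),v^\circ)\big)$. Since $\nu>2$, and $\varrho$ is independent of $m$,
\begin{equation}\label{vt}
\big\|\vartheta(z)^{1/2}+\vartheta(z)\big\|_{L^2}\le CN^2(\Im z)^{-8}(1+\tau)^{-2}.
\end{equation}

\emph{Step 3: Cauchy estimates.} The derivatives left after Step 1 equal $\partial_{s_1}\cdots\partial_{s_b}$ at $s=0$, $b\le J$, of the functional evaluated at $m^s$. Here $m^s$ is obtained by applying to $m$ the flows of the variations in turn, for times $s_1,\dots,s_b$.

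Each remaining variation vanishes at the origin or is a change of the argument. By \eqref{pick}, \eqref{Ri} and the Schwarz--Pick lemma, it moves $m(e^{-\tau}z)$ at hyperbolic speed at most $C\Theta^C(\Im z)^{-2}$, uniformly in $\tau$. So for complex $|s_i|\le c\Theta^{-C}(\Im z)^2$, the value $m^s(e^{-\tau}z)$ is holomorphic in $s$ and within hyperbolic distance $1$ of $m(e^{-\tau}z)$. By Step 2,
\[
\big|\sM(m^s(e^{-\tau}z))-m_\tau(z)\big|\le C\min(1,\vartheta(z)^{1/2})\,\Im m_\tau(z).
\]
On the support of $f$, Harnack's inequality gives $\Im m_\tau(z)\le C\Lambda/\Im z$. By Cauchy's inequality, an $s$-derivative of order $a\ge1$ of $T_i$, evaluated after the diffusion, is at most
\[
C\Lambda\Theta^{C}\sum_j|c_{ij}|(\Im z_j)^{-2a-1}\min(1,\vartheta(z_j)^{1/2}).
\]
Apply the chain rule. Use \eqref{vt} in one factor, and bound the minimum by $1$ in the others. The Cauchy--Schwarz inequality and \eqref{theta} give the claimed bound when $b\ge1$.

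When $b=0$, either $F(m_\tau)=F(m_\tau^\circ)=0$ or one of the two functions has $T_0\le\Lambda$. In the second case
\[
|m_\tau(z)-m_\tau^\circ(z)|\le C\Lambda(\vartheta(z)^{1/2}+\vartheta(z))/\Im z,
\]
and \eqref{vt} applies again.
\end{proof}

Call $g$ \emph{$\epsilon$-smooth} if it is supported in a fixed bounded interval and $|g^{(a)}|\le C_a\epsilon^{-a}$ for all $a$. Let $\V_{<K}$ be $\V$ without its terms of order $h^K$ and higher. Under $\E_n$ we take $h=1/(n+p)$.

\begin{proposition}\label{compare}
Let $F=f(\mu(g_1),\dots,\mu(g_r))$, where the $g_i$ are real and $\epsilon$-smooth with $N^{-1/20}\le\epsilon\le1$, and $f$ is smooth with derivatives of polynomial growth. For large $K$ and $n,n'\in[N,4N]$,
\[
\big|\E_n\V_{<K}^*F-\E_{n'}\V_{<K}^*F\big|\le CN^{6-K/2}.
\]
\end{proposition}
\begin{proof}
The Helffer--Sj\"ostrand formula reads
\[
\mu(g)=\frac2\pi\Re\int_\HH\bar\partial\tilde g(z)\,m(z)\,d^2z.
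\]
For any fixed $A$, the extension $\tilde g$ can be chosen with support in $|\Im z|\le\epsilon$ and with $|\bar\partial\tilde g|\le C\epsilon^{-1}(|\Im z|/\epsilon)^A$. Adding a polynomial to $m$ does not change $\mu(g)$, so $t_r^*$ annihilates functionals of $\mu$. By (i) and (ii), $\Q^*F=\V_{<K}^*F$, and $L_n^*-d\,\delta_{n,0}$ is the derivation
\begin{equation}\label{act}
\mu(g)\mapsto-\mu(y^{n+1}g').
\end{equation}

Multiply $f$ by smooth cutoffs confining $\Im m(i)$ and the $|\mu(g_i)|$ to $[0,N^\delta]$, where $\delta>0$ is small in terms of $K$ and $f$. By \eqref{theta}, this changes $\E_n\Q^*F$ by $O(N^{-K})$. Then replace the integrals by Riemann sums. The resulting $F$ satisfies the hypotheses of Lemma \ref{key} with $J=3K$, uniformly in the mesh. It suffices to prove the bound for this $F$.

The function $P_\tau F$ depends smoothly on finitely many values of $m$. By Cauchy's inequality and \eqref{pick}, its derivatives are bounded by powers of $\Theta$ for $\tau$ in a compact set. So \eqref{st} extends to $G_\tau=P_\tau F-P_\tau F(m^\circ)$ by \eqref{theta} and dominated convergence. The backward equation $\partial_\tau P_\tau F=\G^*P_\tau F$ and $\Q^*1=1$ now give
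\[
\E_n\Q^*F=P_\tau F(m^\circ)+\E_n\Q^*G_\tau-h^K\int_0^\tau\E_n\mathcal R^*G_t\,dt .
\]
The first term does not depend on $n$. By Lemma \ref{key}, the second tends to $0$ as $\tau\to\infty$, and the third is $O(N^{5-K}\epsilon^{-9K-9})$.
\end{proof}

We now pass to the variables $x_l=(n+p')\theta_l$, where $p'$ is a fixed real number. In the end we will take $p'=p$. Let $F^{x}$ be $F$ with each $y_l$ replaced by $x_l$. Taylor expansion of
\[
x=(1+(p'-p)h)\,\frac2h\arctan\frac{hy}2
\]
gives $F^x\sim\mathcal T^*F$, for a formal series $\mathcal T\in\mathfrak U[[h]]$. Write
\[
\mathcal T\V^{-1}=\sum_jh^j\U_j'.
\]
The coefficients of $\U_j'$ are polynomials in $p$. If $p'=p$, then $\mathcal T=1+\frac\eta3L_2+\cdots$ is a series in $\eta$, and so $\U_j'=0$ for odd $j$.

By \eqref{act}, $\U_j'^*F$ is $\epsilon^{-2j}$ times a sum of functionals of the same type as $F$. Apply Proposition \ref{compare} to these, and note that $h\epsilon^{-2}\le CN^{-9/10}$. For $n\in[N,4N]$ we obtain
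\begin{equation}\label{poly}
\E_nF^x=\sum_{j<K}\frac{1}{(n+p)^j}\,\E_N\V_{<K}^*\U_j'^*F+O(N^{6-K/2}).
\end{equation}
The coefficients $\E_N\V_{<K}^*\U_j'^*F$ do not depend on $n$, and are $O(N\epsilon^{-2j})$.

\subsection{Continuation in the parameters}\label{Scont}
Consider numbers $a(n)$, $n\in[N,4N]$, which may depend on $N$ and on other parameters. Call them \emph{regular} if for every $A$ there is $K$ such that $a(n)$ is within $O(N^{-A})$ of a polynomial in $1/n$ of degree at most $K$. Regularity is preserved by sums and integrals whose coefficients do not depend on $n$ and have total size $N^{O(1)}$.

\begin{lemma}\label{reg}
Suppose that $|a(n)|\le N^C$.

(a) Let $a(n)$ be holomorphic in a parameter on a domain, with this bound locally uniform. If $a$ is regular uniformly on a segment, then it is regular locally uniformly on the domain.

(b) If $a$ is regular and does not depend on $N$, then it has a complete asymptotic expansion in $1/n$, with the same uniformity.
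\end{lemma}
\begin{proof}
(a) Subtract from $a(n)$ its interpolating polynomial in $1/n$ at $K+1$ evenly spread nodes. The difference is holomorphic. It is $O(N^C)$ locally on the domain and $O(N^{-A})$ on the segment. By the two-constants theorem it is $O(N^{C-\alpha A})$ on a compact set, with $\alpha>0$ independent of $A$.

(b) Take $A$ not an integer. The polynomials for $N$ and $2N$ differ by $O(N^{-A})$ at the integers of $[2N,4N]$. So their coefficients of $n^{-j}$ differ by $O(N^{j-A})$. Sum along $N=2^i$. For $j<A$ the coefficients converge, with error $O(N^{j-A})$. For $j>A$ they are $O(N^{j-A})$.
\end{proof}

\begin{proposition}\label{mult}
Let $\psi-1$ be complex valued and $\epsilon$-smooth, with $\epsilon\ge N^{-1/20}$. Then the average $\langle\prod_l\psi(x_l)\rangle$ over $n$ points is regular, uniformly in $\psi$ and locally uniformly in the half plane $\Re p>-1/\beta$.
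\end{proposition}
\begin{proof}
Write $\psi=1-\sum_{j=1}^4s_jg_j$, with bounded $s_j\in\mathbb C$ and $\epsilon$-smooth $g_j$ taking values in $[0,1]$. First let $p\in I_0$ and $s_j\in[0,1/8]$. Then $g=\psi^{-1/\lambda}-1$ is nonnegative and $\epsilon$-smooth. For $F=e^{-\mu(g)}$,
\[
\E_nF^x=(1+g(0))^{-\nu}\Big\langle\prod_l\psi(x_l)\Big\rangle,
\]
which is regular by \eqref{poly}.

The average is holomorphic in $s_1,\dots,s_4$ and $p$. By \eqref{morris} and Lemma \ref{apriori}(c) it is $N^{O(1)}$, locally uniformly. Apply Lemma \ref{reg}(a) to each of these five variables in turn.
\end{proof}

\subsection{Correlations and gap probabilities}
Let $p=p'>-1/\beta$ be real. Define $\rho_{(k),n}(x;\varphi)$ as the $k$-point correlation in which each of the $n-k$ integrated points carries the factor $\varphi$. We allow $k=0$. Put $S(x;\varphi)=\rho_{(k),n}(x;\varphi)/\sigma(x)$. This is an average in the circular ensemble of size $n-k$, of the type in Lemma \ref{apriori}(c), times a holomorphic function of $x$ of size $N^{O(1)}$.

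\begin{proposition}\label{sing}
Let $\varphi=1-\xi1_{(0,s)}$. Then $S(x;\varphi)$ has a complete asymptotic expansion in $1/n$, uniformly for bounded $x,s,\xi$.
\end{proposition}
\begin{proof}
By Lemma \ref{reg}(b) it suffices to prove regularity. Put $\epsilon=N^{-1/40}$ and $\delta=\epsilon^2$.

\emph{Step 1.} We first show that $S(x;\psi)$ is regular if $\psi-1$ is $\epsilon$-smooth and $\psi$ vanishes within distance $\epsilon$ of each $x_j$.

In this case $S(\cdot;\psi)$ extends holomorphically to the polydisc of radius $\epsilon$ about $x$. It is $O(N^C)$ there, by Lemma \ref{apriori}(c). Choose a cube $x^*+\delta[0,1]^k$ within $C\delta$ of $x$, at distance at least $\delta$ from the hyperplanes $x_i=0$ and $x_i=x_j$. On this cube $\sigma/\sigma(x^*)$ is bounded above and below. Fix a nonzero bump function $g(t)=\prod_jg_0(t_j)\geq0$ on $[0,1]^k$, and an integer $r$.

The weight $g(t)\sigma(x^*+\delta t)/\sigma(x^*)$ has a uniformly positive Gram matrix on the polynomials of degree less than $r$. So there is a polynomial $Q$ with bounded coefficients such that integration against $Q$ times this weight evaluates these polynomials at $(x-x^*)/\delta$. By Taylor's theorem,
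\[
S(x;\psi)=\frac1{\sigma(x^*)}\int\rho_{(k),n}(x^*+\delta t;\psi)\,Q(t)g(t)\,dt+O(N^C\epsilon^r).
\]
The main term is a combination, with coefficients $N^{O(1)}$ independent of $n$, of the quantities
\[
\partial_{s_1}\cdots\partial_{s_k}\Big\langle\prod_l\Big(\psi+\sum_js_jg_j\Big)(x_l)\Big\rangle\Big|_{s=0}
\]
with $\delta$-smooth $g_j$. These are regular by Proposition \ref{mult} and Cauchy's formula. As $r$ is arbitrary, $S(x;\psi)$ is regular.

\emph{Step 2.} Let $E=\{0,s,x_1,\dots,x_k\}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $1\le r\le r_1$ put
\[
\psi_r(y)=\prod_{e\in E}\chi\big(|y-e|/\epsilon-4r\big).
\]
Consider $\prod_{r}\big(1-\prod_l\psi_r(x_l)\big)$, where $l$ runs over the integrated points. It vanishes unless at least $r_1/|E|$ of them lie within $(4r_1+2)\epsilon$ of $E$. By Lemma \ref{apriori}(b) and (c), this event contributes $O(N^{-A})$ to $S$ when $r_1$ is large. Expanding the product, we see that $S(x;\varphi)$ is, up to $O(N^{-A})$, a finite signed sum of terms $S(x;\psi)$. In each term, $\psi$ is $\varphi$ times a nonempty product of the $\psi_r$.

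Take one such term, and a factor $\psi_r$ in it. Let $I$ be the $4r\epsilon$-neighbourhood of $E$, and let $\psi^{\rm out}=\psi1_{\mathbb R\setminus I}$. Then $\psi^{\rm out}-1$ is $\epsilon$-smooth, and $\psi^{\rm out}$ vanishes within distance $\epsilon$ of $I$. Splitting according to the number of integrated points in $I$ gives
\[
S(x;\psi)=\sum_{j\ge0}\frac1{j!}\int_{I^j}\prod_{i=1}^j\psi(y_i)\,\frac{\sigma(x,y)}{\sigma(x)}\,S(x,y;\psi^{\rm out})\,dy .
\]
By Lemma \ref{apriori} again, the terms with $j$ above a fixed bound contribute $O(N^{-A})$ in total. The other terms are regular by Step 1, because $\sigma(x,y)/\sigma(x)$ is integrable and does not depend on $n$. As $A$ is arbitrary, $S(x;\varphi)$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main1}]
Proposition \ref{sing} with $\xi=0$ gives a uniform expansion of $\rho_{(k),N}/\sigma$ in $1/M$, with continuous coefficients. It remains to identify them.

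Take $p\in I_0$, $p'$ arbitrary, and a fixed functional $F=\prod_i\mu(g_i)$. By Proposition \ref{compare}, $\E_N\V_{<K}^*F$ converges at the rate $N^{6-K/2}$. Its limit is that of $\E_NF$. Averaging such $F$ over the weights and taking linear combinations produces all the statistics $\sum_{l_1,\dots,l_k\text{ distinct}}\prod_ig_i(y_{l_i})$, by triangularity. By \eqref{act}, $L_n$ acts on correlation functions as $\D_n+d\,\delta_{n,0}$. So \eqref{poly} gives, for $G=g_1\otimes\dots\otimes g_k$ and the scaling $N+p'$,
\begin{equation}\label{weak}
\int G\,\rho_{(k),N}\sim\sum_j(N+p)^{-j}\int G\;\U_j'\rho_{(k),\infty}.
\end{equation}
By Proposition \ref{mult} and Cauchy's formula, the left side has an expansion with coefficients holomorphic in $\Re p>-1/\beta$. The integrals on the right are leading coefficients of the same kind, for other test functions, multiplied by polynomials in $p$. Hence \eqref{weak} holds in the whole half plane.

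Now set $p=p'$. The odd terms vanish, and we obtain \eqref{exp} with $\U_j=\U_{2j}'$. Formula \eqref{U1} is derived in Appendix A.3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main2}]
The expansion of $\cE_N$ exists by Proposition \ref{sing} with $k=0$, and its coefficients are entire in $\xi$. The coefficient of $(-\xi)^k/k!$ in $\cE_N$ is $\int_{(0,s)^k}\rho_{(k),N}$, to which \eqref{exp} applies.

Integrating in $s$ against a test function produces a function of $x$ that is smooth except on the hyperplanes $x_i=0$ and $x_i=x_j$. The vector fields $\sum_jx_j^{n+1}\partial_j$ are tangent to these hyperplanes. Cutoffs around them therefore have uniformly bounded derivatives along the fields, and we may integrate by parts. This turns $\D_n$ into $s^{n+1}d/ds$. The formulas for $\cE^{(1)}$ and $\cE^{(2)}$ follow from \eqref{U1} and \eqref{U2}.

Finally, for $p=q=0$ we have $\mathcal P_N=\rho_{(2),N}(0,s;\varphi)$. This has a uniform expansion by Proposition \ref{sing}, and testing $\xi^2\mathcal P_N=\cE_N''$ against smooth functions identifies the terms.
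\end{proof}

\appendix
\section{Computations}

\subsection{The commutator \eqref{comm}}
Regard the origin as a variable point with $\Delta=d$, and put
\[
B'=\lambda^{-1}\partial_u^2-\sum_{\zeta_j\ne u}\ell_j\big(1/(u-\zeta)\big),\qquad L(v)=\sum_j\ell_j(v).
\]
Use $[\ell_j(v),\ell_j(w)]=\ell_j(vw'-v'w)$ and $\Delta(-\lambda)=(3\lambda-2)/4$. Then
\[
[B',L(v)]-2v'(u)B'=\tfrac32v''(u)\partial_u+\lambda^{-1}\Delta(-\lambda)v'''(u)+\sum_{\zeta_j\ne u}\ell_j(w),
\]
where
\[
w(\zeta)=\frac{2v'(u)-v'(\zeta)}{u-\zeta}-\frac{v(u)-v(\zeta)}{(u-\zeta)^2}.
\]
We have $w(u)=\frac32v''(u)$ and $w'(u)=\frac23v'''(u)$, so the right side equals $L(w)+\gamma v'''(u)$. For $v=\zeta^{n+1}$ one finds $w=\sum_{r=-1}^{n-2}(2n-r)u^{n-2-r}\zeta^{r+1}$. Finally $B_u=B'+u^{-1}L(1)$. On substituting this, the terms in $L(1)$ cancel and \eqref{comm} results.

\subsection{Properties (i)--(iv)}
Put $e_r=\sum_jc_jz_j^r$. Expanding $\log\phi$ at infinity gives (i).

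Conjugation by $\Pi$ turns $L_n$ into $\sum_j\zeta_j^{n+1}\partial_{\zeta_j}+d\,\delta_{n,0}$, plus linear and quadratic terms in the $t_r$. The vector field maps $\phi$ to
\[
-y^{n+1}\phi'-\lambda^{-1}\sum_{r=1}^nt_ry^{n-r}\phi.
\]
Taking principal parts at the $z_j$ gives (ii).

The factor $\Pi$ is the function $\mathcal C$ for the $\zeta_j$ together with a charge $\beta-2-\beta p$ at the origin. This charge also has $\Delta=d$, so the first identity in \eqref{coul} and translation invariance show that $B_u$ annihilates $\Pi$. With $\partial_i=\partial_{u_i}$, the conjugated operator $B_{u_i}$ is therefore
\[
\frac{\partial_i^2}\lambda+\sum_{j\ne i}\frac{\partial_i-\partial_j}{u_i-u_j}-\sum_j\frac{\partial_i+\partial_{z_j}}{u_i-z_j}+\frac{\nu+1-\lambda}{\lambda u_i}\partial_i+\frac1{u_i}\sum_j(\partial_j+\partial_{z_j}).
\]
Let
\[
\phi_i(y)=\frac{\phi(y)}{y-u_i}=-\sum_j\frac{c_j}{(u_i-z_j)(y-z_j)}.
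\]
Then $\partial_i\phi=-\phi_i$ and $\partial_i^2\phi=0$. The first two sums together map $\phi$ to $-\phi_i'$, and the last sum maps it to $-\phi'$. Put $H(u)=\sum_jc_jm(z_j)/(u-z_j)$. We obtain $\partial_u\Phi=-H(u)\Phi$ and $B_u\Phi=b(u)\Phi$, where
\[
b(u)=\frac{H(u)^2}\lambda-\frac{\nu+1-\lambda}{\lambda u}H(u)+\frac1u\sum_j\frac{c_jz_jm'(z_j)}{u-z_j}.
\]
Let $[u^{-1}]$ denote the coefficient of $u^{-1}$ in the expansion at infinity. The residue theorem gives
\[
\sum_i\kappa_iu_i^rb(u_i)=[u^{-1}]\frac{u^{r+1}b(u)}{\phi(u)}-\frac1\lambda\sum_jc_jz_j^{r+1}m(z_j)^2 .
\]
The same formula holds for $1/u$ and $H$ in place of $b$, without the last sum. Since
\[
1/\phi=1-e_0/u+(e_0^2-e_1)/u^2+\cdots
\]
has coefficients polynomial in the $e_r$, (iii) follows. For $r=0$, writing $m_j=m(z_j)$,
\begin{align*}
\frac{\G\Phi}\Phi={}&\frac1\lambda\Big(\sum_jc_jm_j\Big)^2+\frac\lambda4e_0^2\\
&-\sum_jc_j\Big[z_j\Big(\frac{m_j^2}\lambda+\frac\lambda4\Big)-z_jm'(z_j)+\frac{\nu+1-\lambda}\lambda m_j+q\Big].
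\end{align*}
This is (iv).

\subsection{The first two corrections}
At order $\eta$, the equations of Lemma \ref{inter} require that, at $\eta=0$,
\[
\tilde L_r\cdot\V_1=L_1,\quad L_0-c_*,\quad-2q,\quad-\lambda/2\qquad\text{for }r=1,2,3,4,
\]
and $\tilde L_r\cdot\V_1=0$ for $r\ge5$. The commutation relations show that the normalised solution is
\[
\V_1=\frac13L_2+\frac1{3\lambda}\big(L_0(L_0-1)+qL_1-d(d-1)\big).
\]
The term $L_2/3$ cancels in $\mathcal T\V^{-1}$. Substituting $L_0=\D_0+d$ and $\eta=1/(4M^2)$ gives \eqref{U1}.

Now let $p=p'=q=0$. The map $X\mapsto X\V$ is an isomorphism from the module at $\eta=0$, with scalars extended to power series, onto the module for general $\eta$. So in the former, $K_r\cdot\V^{-1}=\chi_r\V^{-1}$. Conjugation by $\mathcal T$ turns $K_1$ and $K_2$ into the vector fields $\partial_x$ and $\frac h2\cot(hx/2)\partial_x$, the second with central term $-2\gamma\eta$. Since $c_*+2\gamma=1/6$, the series $\U=\mathcal T\V^{-1}$ satisfies
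\[
L_{-1}\cdot\U=0,\qquad\Big(L_{-2}+\frac\lambda4\Big)\cdot\U=\Big(\frac{h^2}{24}(2L_0+1)+\frac{h^4}{720}L_2+\cdots\Big)\U .
\]
As $L_{-1}$ and $L_{-2}$ generate all the $L_{-r}$, these equations determine $\U$ up to a scalar, by \eqref{symb}. Write $[L_0]_j=L_0(L_0-1)\cdots(L_0-j+1)$. Substitution verifies that the solution at order $h^4$ is
\begin{equation}\label{U2}
\U_2=\frac{[L_0]_4}{72\beta^2}-\frac{[L_0]_3}{90\beta^2}-\frac{\gamma[L_0]_2}{15\beta^2}-\frac{2L_2(2L_0+1)-3L_1^2}{720\beta}.
\end{equation}
When $L_n=s^{n+1}d/ds$, we have $[L_0]_j=s^jd^j/ds^j$, and the last numerator is $s^4d^2/ds^2$.

\end{document}
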